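\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\SxS}{\mathbb{S}^2\times\mathbb{S}^2}
\newcommand{\Hopf}{\mathbb{S}^1\times\mathbb{S}^3}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\Rc}{R_{\mathrm{cyl}}}
\newcommand{\gc}{g_{\mathrm{cyl}}}
\newcommand{\Ca}{\mathcal{C}_\alpha}
\newcommand{\Pin}{\mathrm{Pin}^+}
\newcommand{\tr}{\operatorname{tr}}
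\newcommand{\id}{\operatorname{id}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\KN}{\mathbin{\ooalign{$\bigcirc$\cr\hidewidth$\wedge$\hidewidth\cr}}}

\begin{document}

\title[Four-manifolds and curvature operator of the second kind]{Four-manifolds with $\alpha$-positive curvature operator of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed four-manifold with $4\frac12$-positive curvature operator of the second kind is known to be diffeomorphic to $\Sp^4$ or $\RP^4$. We study what happens past this threshold. For $4\frac12<\alpha\le 7\frac12$, we determine which closed four-manifolds carry a metric with $\alpha$-positive curvature operator of the second kind, up to finite covers and connected sums with $\SxS$ and $\Hopf$. Both endpoints are sharp. For every $\alpha>4\frac12$, we find two such manifolds that are homeomorphic but not diffeomorphic. For $\alpha>5\frac12$, and in particular under six-positivity, we classify the simply connected ones up to homeomorphism.
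\end{abstract}

\maketitle

\section{Introduction}

The curvature tensor of a Riemannian manifold $(M^n,g)$ acts on two-forms and also on symmetric two-tensors. The second action gives the \emph{curvature operator of the second kind}, which is the symmetric bilinear form
\[
\mathring R(\varphi,\psi)=\sum_{i,j,k,l}R_{ijkl}\,\varphi_{il}\,\psi_{jk}
\]
on the space $S^2_0(T_pM)$ of traceless symmetric two-tensors. Let $\lambda_1\le\lambda_2\le\cdots$ be its eigenvalues. One calls $\mathring R$ \emph{$\alpha$-positive} if
\begin{equation}\label{eq def}
\lambda_1+\cdots+\lambda_{\lfloor\alpha\rfloor}+(\alpha-\lfloor\alpha\rfloor)\lambda_{\lfloor\alpha\rfloor+1}>0 .
\end{equation}
For brevity, a metric satisfying \eqref{eq def} at every point will be called an \emph{$\alpha$-positive metric}. The condition weakens as $\alpha$ grows. In dimension four $\alpha$ ranges over $[1,9]$, and $\alpha=9$ means positive scalar curvature.

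Most work on these conditions goes back to Nishikawa's conjecture \cite{Nis86} that a closed manifold with $\mathring R>0$ is diffeomorphic to a spherical space form. Cao, Gursky and Tran \cite{CGT23} proved this for $\alpha=2$, Li \cite{Li24} for $\alpha=3$, and Cheng and Wang \cite{CW26} for $\alpha=3\frac13$. Nienhaus, Petersen and Wink \cite{NPW23} obtained a homological version for $\alpha=\frac{n+2}{2}$. Li \cite{Li22} showed that $4\frac12$-positivity implies positive isotropic curvature and positive Ricci curvature. He conjectured that the sphere theorem holds up to the value $\alpha=n+\frac{n-2}{n}$ dictated by $\Sp^1\times\Sp^{n-1}$, and he confirmed this in dimension four using Hamilton's work \cite{Ham97}.

\begin{theorem}[Li \cite{Li22}]\label{thm Li}
A closed four-manifold with a $4\frac12$-positive metric is diffeomorphic to $\Sp^4$ or $\RP^4$.
\end{theorem}

Past this threshold, Li \cite{Li23} proved that $\CP^2$ is the only closed K\"ahler surface with a six-positive K\"ahler metric. The product metric on $\SxS$ is the borderline case. He also asked what six-positivity implies without the K\"ahler assumption.

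This paper addresses that question in dimension four, for the whole range of $\alpha$ that begins where Theorem \ref{thm Li} ends. We say that $M^4$ \emph{stably admits} an $\alpha$-positive metric if
\[
M\cs j(\SxS)\cs k(\Hopf)
\]
has such a metric for some $j,k\ge0$. Manifolds are smooth and connected.

\begin{theorem}\label{thm main}
Let $4\frac12<\alpha\le7\frac12$, and let $M$ be a closed oriented four-manifold. Some finite cover of $M$ stably admits an $\alpha$-positive metric if and only if both of the following hold:
\begin{enumerate}
\item $\pi_1(M)$ is virtually free;
\item the signature of $M$ is zero, or the universal cover of $M$ is not spin.
\end{enumerate}
If $\pi_1(M)$ is torsion-free, these conditions hold if and only if $M$ itself stably admits an $\alpha$-positive metric.
\end{theorem}

The range of $\alpha$ is optimal. For $\alpha\le4\frac12$ the statement fails for $\CP^2$, by Theorem \ref{thm Li}. For $\alpha>7\frac12$ it fails for $\Sp^2\times\mathbb T^2$, whose product metric is then $\alpha$-positive. The necessity of (1) and (2) follows quickly from known obstructions, and the content of the theorem is that there are no others. This may be unexpected for $\alpha$ close to $4\frac12$. There one might have guessed that only connected sums of quotients of $\Sp^4$, $\Sp^3\times\R$ and $\CP^2$ occur, which would exclude all spin manifolds with $b_2>0$.

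Differentiable rigidity also ends exactly at $4\frac12$.

\begin{theorem}\label{thm exotic}
For every $\alpha>4\frac12$ there are two closed four-manifolds with $\alpha$-positive metrics that are homeomorphic but not diffeomorphic. For $\alpha>5\frac12$ they can be chosen with fundamental group $\Z_2$.
\end{theorem}

These examples are non-orientable. As in the work of Kreck \cite{Kre84} and of Hambleton, Kreck and Teichner \cite{HKT94}, their smooth structures are told apart by $\Pin$ bordism.

For slightly larger $\alpha$, simply connected manifolds need no stabilization.

\begin{theorem}\label{thm simply}
Let $\alpha>5\frac12$. Every connected sum of copies of $\SxS$, $\CP^2$ and $\CPb$ admits an $\alpha$-positive metric. Consequently, a closed simply connected four-manifold is homeomorphic to one with an $\alpha$-positive metric if and only if it is non-spin or has signature zero.
\end{theorem}

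Thus $\SxS$ does carry six-positive metrics. Up to homeomorphism, six-positivity restricts simply connected four-manifolds no more than positive scalar curvature does. Bettiol \cite{Bet17} reached the same list for a different condition, positive biorthogonal curvature. We also obtain the Riemannian counterpart of Li's K\"ahler theorem.

\begin{corollary}\label{cor Kahler}
The smooth manifold underlying a closed K\"ahler surface admits a six-positive Riemannian metric if and only if the surface is rational.
\end{corollary}

The usual source of such results is surgery in codimension three \cite{GL80,Hoe16}. It is not available here, since it requires $\alpha>7\frac12$. We instead glue orbifolds along necks modeled on lens spaces. The key observation is that a weighted projective plane with large and nearly equal weights has almost the curvature tensor of $\CP^2$, although its topology is quite different. For $\alpha>5\frac12$ we have one more building block, which is conformal to the Eguchi--Hanson metric.

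We do not claim that the constant $5\frac12$ is optimal, and we do not know the infimum of the values of $\alpha$ for which $\SxS$ has an $\alpha$-positive metric. Our results do not settle Li's conjecture in dimensions $n\ge5$.

Section 2 collects the algebraic facts about $\mathring R$ that we need. In Section 3 we construct cylindrical ends and prove Theorem \ref{thm simply} and Corollary \ref{cor Kahler}. Section 4 sets up the gluing of weighted projective planes. Theorem \ref{thm main} is proved in Section 5 and Theorem \ref{thm exotic} in Section 6.

\section{The curvature operator of the second kind}

Let $V$ be a four-dimensional Euclidean vector space with orthonormal basis $\{e_1,\dots,e_4\}$. We write $u\odot v=u\otimes v+v\otimes u$ and use the inner product $\langle\varphi,\psi\rangle=\tr(\varphi\psi)$ on $S^2_0(V)$. Our sign convention makes $R_{ijij}$ the sectional curvature. For an algebraic curvature tensor $R$ with scalar curvature $S$, one has
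\begin{equation}\label{eq basic}
\mathring R(e_i\odot e_j,e_k\odot e_l)=2(R_{iklj}+R_{ilkj}),\qquad \tr\mathring R=\tfrac34S .
\end{equation}
In the first identity, $\mathring R$ is extended to all symmetric two-tensors by its defining formula.

The left side of \eqref{eq def} equals
\begin{equation}\label{eq KyFan}
\Sigma_\alpha(R)=\min\{\tr(P\mathring R):0\le P\le\id,\ \tr P=\alpha\},
\end{equation}
so it is a concave function of $R$. Hence
\[
\Ca=\{R:\Sigma_\alpha(R)>0\}
\]
is an open, convex, $O(4)$-invariant cone. These cones increase with $\alpha$.

\begin{lemma}\label{lemma spectrum}
Suppose that, up to the curvature symmetries, the only nonzero components of $R$ are
\begin{gather*}
R_{1212}=x,\qquad R_{3434}=z,\qquad R_{1313}=R_{1414}=R_{2323}=R_{2424}=y,\\
R_{1234}=-2R_{1342}=-2R_{1423}=f .
\end{gather*}
Then $\mathring R$ has the eigenvalues $x$, $z$, $y+\frac32f$ and $y-\frac32f$, each counted twice, together with $2y-\frac12(x+z)$.
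\end{lemma}

\begin{proof}
Apply \eqref{eq basic}. The tensors $e_1\odot e_2$ and $e_1\odot e_1-e_2\odot e_2$ are eigenvectors with eigenvalue $x$, and their analogues for $e_3,e_4$ have eigenvalue $z$. The tensors $e_1\odot e_3\mp e_2\odot e_4$ and $e_1\odot e_4\pm e_2\odot e_3$ have eigenvalue $y\pm\frac32f$. The trace determines the ninth eigenvalue.
\end{proof}

We denote the curvature tensor of $\R\times\Sp^3$ by $\Rc$. The following spectra are well known (see \cite{Li24,Li22}). The last two are instances of Lemma \ref{lemma spectrum}.
\begin{equation}\label{eq models}
\begin{array}{c|c|c}
\text{space}&\text{eigenvalues of }\mathring R&\text{lies in }\Ca\text{ exactly when}\\ \hline
\R\times\Sp^3&-\frac12,0,0,0,1,1,1,1,1&\alpha>4\frac12\\[2pt]
\CP^2&-2,-2,-2,4,4,4,4,4,4&\alpha>4\frac12\\[2pt]
\Sp^2\times\R^2&-\frac12,0,0,0,0,0,0,1,1&\alpha>7\frac12
\end{array}
\end{equation}

The last model leads to the obstruction in Theorem \ref{thm main}. Following Li's method, we test $\mathring R$ on the eigenvectors of the model.

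\begin{proposition}\label{prop obstruction}
A closed four-manifold with a $7\frac12$-positive metric has virtually free fundamental group.
\end{proposition}

\begin{proof}
For any orthonormal basis, $\mathring R$ takes the value $R_{3434}$ on each of the orthonormal tensors $\frac1{\sqrt2}e_3\odot e_4$ and $\frac1{2\sqrt2}(e_3\odot e_3-e_4\odot e_4)$. In \eqref{eq KyFan}, let $P$ have eigenvalues $0$ and $\frac12$ on these two tensors and $1$ on their orthogonal complement. This gives
\[
0<\tfrac34S-\tfrac32R_{3434}=\tfrac32\left(\Ric_{11}+\Ric_{22}-R_{1212}\right).
\]
So the bi-Ricci curvature is positive. A closed four-manifold with positive bi-Ricci curvature has virtually free fundamental group by \cite[Theorem 1.6]{Ma24}, which rests on the width estimate of Xu \cite{Xu25}.
\end{proof}

\section{Cylindrical ends and $\SxS$}

This section produces the necks used throughout the paper and applies them to Theorem \ref{thm simply}. Recall that if $\tilde g=e^{-2u}g$, then in corresponding orthonormal frames
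\begin{equation}\label{eq conformal}
\tilde R=e^{2u}(R+A\KN g),\qquad A=\nabla^2u+du\otimes du-\tfrac12|du|^2g .
\end{equation}
Here $\KN$ is the Kulkarni--Nomizu product, normalized so that $(A\KN g)_{ijij}=A_{ii}+A_{jj}$ for $i\neq j$. Let $\gc=dt^2+g_{\Sp^3}$.

The next two lemmas are an equivariant version of the connected sum constructions in \cite{GL80,MW93,Hoe16}. We include the short proofs.

\begin{lemma}\label{lemma end}
Let $\alpha>4\frac12$, $|\kappa|<1$ and $b>0$. Suppose that $be^{-2\kappa t}(\gc+h)$ is an $\alpha$-positive metric on $[t_0,\infty)\times\Sp^3$, where $h$ and its first two derivatives tend to zero as $t\to\infty$. Then the metric can be changed for large $t$ so that it remains $\alpha$-positive and is eventually equal to $\gc$. The new metric is invariant under every element of $O(4)$ that preserves $h$.
\end{lemma}

\begin{proof}
If $u=u(t)$, then by \eqref{eq conformal} the curvature tensor of $e^{-2u}\gc$ is a positive multiple of
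\begin{equation}\label{eq neck}
(1-u'^2)\Rc+u''\,dt^2\KN\gc .
\end{equation}
Cut $h$ off on $[t_1,t_1+1]$ with a translate of a fixed function of $t$. On this interval the curvature tensor is a positive multiple of $(1-\kappa^2)\Rc+o(1)$ as $t_1\to\infty$, so it lies in $\Ca$ for large $t_1$.

Beyond $t_1+1$ the metric is $e^{-2u}\gc$ with $u'=\kappa$. Now modify $u$ further out so that it is eventually zero, keeping $|u'|\le\max\{|\kappa|,\frac12\}$. By using a long interval we can make $|u''|$ as small as we like. Then \eqref{eq neck} stays in $\Ca$.
\end{proof}

\begin{lemma}\label{lemma puncture}
Let $\alpha>4\frac12$, and let $g$ be an $\alpha$-positive metric on a small geodesic ball $B$ centered at $p$. Then $B\setminus\{p\}$ has an $\alpha$-positive metric that equals $g$ near $\partial B$ and equals $\gc$ on the end at $p$. It is invariant under every isometry of $g$ fixing $p$.
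\end{lemma}

\begin{proof}
Let $\rho$ be the distance from $p$, and put $t=-\log\rho$. Take $u=u(t)$ with $u'=-\beta(t)$, where $0\le\beta\le1$. Since $\nabla^2\rho=\rho^{-1}(g-d\rho^2)+O(\rho)$, we get
\begin{equation}\label{eq puncture}
R+A\KN g=R+\rho^{-2}\Big(\beta(2-\beta)\Rc-\beta'\,d\rho^2\KN g+O(\beta\rho^2)\Big),
\end{equation}
where the flat direction of $\Rc$ is $\partial_\rho$. Because $\Ca$ is open, there are $\epsilon>0$ and $t_0$ such that the expression in parentheses lies in $\Ca$ whenever $t\ge t_0$, $\beta>0$ and $0\le\beta'\le\epsilon\beta$. In that case the whole of \eqref{eq puncture} lies in $\Ca$ by convexity.

Let $u=\beta=0$ for $t\le t_0$. On $[t_0,t_0+1]$ let $\beta$ rise to a positive constant, with $\beta$ so small in $C^1$ that \eqref{eq puncture} lies in $\Ca$ by openness. After that, let $\beta$ increase to $1$ subject to $\beta'\le\epsilon\beta$. For large $t$ the metric $e^{-2u}g$ is a constant multiple of $\rho^{-2}g$. In geodesic polar coordinates $\rho^{-2}g=\gc+O(e^{-2t})$, together with all derivatives. Lemma \ref{lemma end} with $\kappa=0$ finishes the proof.
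\end{proof}

In particular, for $\alpha>4\frac12$ the existence of an $\alpha$-positive metric is preserved under connected sums.

Let $N$ be obtained from $[0,\infty)\times\Sp^3/\{\pm1\}$ by collapsing the Hopf circles at $t=0$. It is the plane bundle over $\Sp^2$ with Euler number $\pm2$, and $U(2)$ acts on it.

\begin{proposition}\label{prop EH}
For $\alpha>5\frac12$, the manifold $N$ has a $U(2)$-invariant $\alpha$-positive metric that equals $\gc$ for large $t$.
\end{proposition}

\begin{proof}
Let $\sigma_1,\sigma_2,\sigma_3$ be the standard orthonormal coframe of $\Sp^3$, with $\sigma_3$ dual to the Hopf field and $d\sigma_3=2\sigma_1\wedge\sigma_2$. Consider
\[
g_0=dt^2+c(t)^2\sigma_3^2+\sigma_1^2+\sigma_2^2 .
\]
In the frame dual to $(dt,c\sigma_3,\sigma_1,\sigma_2)$, its nonzero curvature components are
\begin{gather*}
R_{1212}=-c''/c,\qquad R_{3434}=4-3c^2,\qquad R_{2323}=R_{2424}=c^2,\\
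R_{1234}=-2R_{1342}=-2R_{1423}=-2c' .
\end{gather*}
We take
\[
c=\tanh 2t,\qquad u=\tfrac\kappa2\log\cosh2t,\qquad g_\kappa=e^{-2u}g_0 .
\]
The Hopf circles of $\Sp^3/\{\pm1\}$ have length $\pi$. Since $c$ is odd with $c'(0)=2$ and $u$ is even, $g_\kappa$ is a smooth metric on $N$.

Put $m=1-c^2$. Then $c'=2m$, $-c''/c=8m$ and $u'=\kappa c$. The tensor $A$ in \eqref{eq conformal} is diagonal, with
\[
A_{11}=2\kappa m+\tfrac12\kappa^2c^2,\qquad A_{22}=2\kappa m-\tfrac12\kappa^2c^2,\qquad A_{33}=A_{44}=-\tfrac12\kappa^2c^2 .
\]
Therefore
\begin{equation}\label{eq EH}
R+A\KN g_0=m\,R_\kappa+(1-\kappa^2)c^2\,\Rc ,
\end{equation}
where $R_\kappa$ is the constant tensor of Lemma \ref{lemma spectrum} with
\[
x=8+4\kappa,\qquad z=4,\qquad y=2\kappa,\qquad f=-4 .
\]
For $\kappa=1$, the eigenvalues of $\mathring R_\kappa$ are
\[
-4,\,-4,\,-4,\,4,\,4,\,8,\,8,\,12,\,12 .
\]
Hence $R_1\in\Ca$ for $\alpha>5\frac12$. Fix $\kappa\in(0,1)$ so close to $1$ that $R_\kappa\in\Ca$. By \eqref{eq EH} and convexity, $g_\kappa$ is $\alpha$-positive. Finally,
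\[
g_\kappa=2^\kappa e^{-2\kappa t}\big(\gc+O(e^{-4t})\big)
\]
together with all derivatives, so Lemma \ref{lemma end} applies.
\end{proof}

\begin{remark}
The conformal class used above is classical. The metric $g_{-1}$ is the Eguchi--Hanson metric \cite{EH79}, and $g_1$ extends to the Bochner--K\"ahler metric on the weighted projective plane with weights $(1,1,2)$; see \cite{Bry01}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm simply}]
Truncate $N$ in its cylindrical part and take the double. This is an $\Sp^2$-bundle over $\Sp^2$, and it is trivial because the Euler number of $N$ is even. So $\SxS$ has an $\alpha$-positive metric. The first assertion now follows from \eqref{eq models} and Lemma \ref{lemma puncture}.

By the theorems of Freedman \cite{Fre82} and Donaldson \cite{Don83}, a closed simply connected smooth four-manifold that is non-spin or has signature zero is homeomorphic to $\Sp^4$ or to one of these connected sums. Conversely, an $\alpha$-positive metric has positive scalar curvature by \eqref{eq basic}. In the spin case the signature then vanishes by Lichnerowicz's theorem.
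\end{proof}

\begin{proof}[Proof of Corollary \ref{cor Kahler}]
A rational surface is diffeomorphic to $\SxS$ or to $\CP^2\cs k\CPb$, so Theorem \ref{thm simply} applies. Conversely, a closed K\"ahler surface that has a Riemannian metric of positive scalar curvature is rational or a blow-up of a ruled surface \cite{Liu96,OO96}. If it is not rational, its fundamental group is that of a closed surface of positive genus. This contradicts Proposition \ref{prop obstruction}.
\end{proof}

\section{Weighted projective planes}

We keep track of the topology of our gluings by means of torus actions, following Orlik and Raymond \cite{OR70,OR74}. Let $T=\R^2/\Z^2$. A \emph{label} is a primitive vector $v\in\Z^2$ \emph{whose first coordinate is odd}, considered up to sign. It determines a circle subgroup $T_v\subset T$.

\begin{definition}
A \emph{labelled surface} is a compact connected orientable surface $F$ with corners and nonempty boundary, in which some of the boundary edges (arcs or whole circles) carry labels. We require that
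\begin{enumerate}
\item the labels $v,v'$ of two adjacent edges satisfy $\det(v,v')=\pm1$;
\item each unlabelled edge is an arc lying between two edges with linearly independent labels.
\end{enumerate}
We write $X(F)$ for the space obtained from $F\times T$ by collapsing $T_v$ over each edge labelled $v$.
\end{definition}

We use the following standard facts from \cite{OR70,OR74}.
\begin{itemize}
\item $X(F)$ is a compact orientable smooth four-manifold with a $T$-action. Since $H^2(F;\Z^2)=0$, every smooth $T$-manifold with the same orbit data is equivariantly diffeomorphic to it. A disk with exactly two edges, both labelled, gives $\Sp^4$.
\item The fixed points correspond to the corners between two labelled edges. An edge between labelled neighbors $v_-$ and $v_+$, if it is itself labelled, gives a two-sphere of self-intersection $\pm\det(v_-,v_+)$.
\item Over an arc joining edges with independent labels $v,v'$ lies a lens space of order $|\det(v,v')|$. The boundary components of $X(F)$ arise in this way from the unlabelled edges. When the order is one the lens space is $\Sp^3$, and capping it off with a ball replaces the arc by a corner.
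\end{itemize}

\begin{lemma}\label{lemma toric}
The manifold $X(F)$ is spin. If the labels of $F$ generate $\Z^2$, then the following also hold.
\begin{enumerate}
\item The projection induces an isomorphism $\pi_1(X(F))\cong\pi_1(F)$.
\item Let $F'$ be obtained by inserting an edge labelled $v'$ into the interior of an edge labelled $v$, where $\det(v,v')=\pm1$. Then $X(F')\cong X(F)\cs(\SxS)$, by a diffeomorphism that is the identity near the boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $T$ the product of the bounding spin structures on its two circle factors. It induces the bounding structure on the circle of primitive class $(x,y)$ exactly when $xy$ is even. Twist it by the class $(x,y)\mapsto y \bmod 2$ in $H^1(T;\Z_2)$. The new structure is bounding exactly when $(x+1)y$ is even, and this includes every label. Hence a product spin structure on $\operatorname{int}F\times T$ extends over the surfaces that lie above the labelled edges. It then extends over the isolated fixed points as well.

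The group $\pi_1(X(F))$ is the quotient of $\pi_1(F)\times\Z^2$ by the meridians of these surfaces, which are the labels. This proves (1).

The insertion in (2) replaces a tubular neighborhood $\Sp^1\times D^3$ of an orbit by $D^2\times\Sp^2$. The orbit is null-homotopic by (1), so the surgery is a connected sum with one of the two $\Sp^2$-bundles over $\Sp^2$. Since $X(F')$ is spin, the bundle is trivial.
\end{proof}

We call $F$ \emph{$\alpha$-admissible} if $X(F)$ has a $T$-invariant $\alpha$-positive metric that, near each boundary component, is the product of an interval and a lens space of curvature one.

Consider such a boundary component, lying between the labels $v$ and $v'$. Lift the $T$-action to a maximal torus $\mathbb T^2$ of $SO(4)$. This shows that the component is equivariantly isometric to $\Sp^3/\Gamma$, where $\Gamma$ is the kernel of the homomorphism $\mathbb T^2\to T$ that sends the standard basis to $v,v'$. So the component depends only on $v$ and $v'$. Consequently, gluing two $\alpha$-admissible surfaces along a pair of unlabelled edges with matching neighboring labels gives an $\alpha$-admissible surface.

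Given pairwise independent labels $v_1,v_2,v_3$, let $F(v_1,v_2,v_3)$ be the hexagon in which edges with these labels alternate with unlabelled edges. Its \emph{weights} are
\[
d_1=|\det(v_2,v_3)|,\qquad d_2=|\det(v_3,v_1)|,\qquad d_3=|\det(v_1,v_2)| .
\]

\begin{proposition}\label{prop weighted}
Let $F=F(v_1,v_2,v_3)$.
\begin{enumerate}
\item For each $\alpha>4\frac12$ there is $\epsilon>0$ such that $F$ is $\alpha$-admissible whenever $\max d_i<(1+\epsilon)\min d_i$.
\item If $\alpha>5\frac12$ and the weights are $d,d,2d$ for some $d$, then $F$ is $\alpha$-admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose the signs of the labels so that $\sum d_iv_i=0$. Let $K$ be the kernel of the homomorphism $\mathbb T^3\to T$ that sends the standard basis to $v_1,v_2,v_3$. It acts isometrically on the round sphere $\Sp^5\subset\mathbb C^3$, and its identity component is generated by the nowhere vanishing Killing field $\sum d_i\partial_{\theta_i}$. Because the $v_i$ are primitive, $K$ acts freely away from the three coordinate circles.

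Thus $\Sp^5/K$ is an orbifold with a $T$-action. Its orbit space is a triangle with labels $v_1,v_2,v_3$, and it is smooth away from the three vertices. Removing cone neighborhoods of the vertices leaves $X(F)$.

(1) For $a\in(0,\infty)^3$, consider the local quotients of $\Sp^5$ by the flow of $\sum a_i\partial_{\theta_i}$. By O'Neill's formula, their curvature tensors depend continuously on $a$ and on the point of $\Sp^5$. For $a=(1,1,1)$ they are those of $\CP^2$, which lie in $\Ca$ by \eqref{eq models}. Since $\Sp^5$ is compact, they lie in $\Ca$ for all $a$ near $(1,1,1)$.

The local quotients do not change when $a$ is rescaled. So, for small $\epsilon$, the orbifold $\Sp^5/K$ is $\alpha$-positive. Apply Lemma \ref{lemma puncture} in an orbifold chart at each vertex. By its invariance property, the result descends to the quotient and is $T$-invariant.

(2) Here the quotient of $\Sp^5$ by the identity component of $K$ is the weighted projective plane with weights $(1,1,2)$. The complement of its singular point is $N$, on which the residual torus acts as a maximal torus of $U(2)/\{\pm1\}$. The group of components of $K$ is a finite subgroup of this torus, and it acts freely on $N$ away from the two fixed points of the torus. Take the metric of Proposition \ref{prop EH}, apply Lemma \ref{lemma puncture} at these two points, and pass to the quotient.
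\end{proof}

\section{Stable classification}

To prove Theorem \ref{thm main}, we combine Proposition \ref{prop weighted} with the following case of Kreck's stable classification \cite[Theorem C]{Kre99}.

\begin{theorem}[Kreck]\label{thm Kreck}
Let $M$ and $M'$ be closed oriented four-manifolds with free fundamental groups of the same rank and with equal signatures. Suppose that both are spin or both are non-spin. Then $M\cs j(\SxS)$ is orientation-preservingly diffeomorphic to $M'\cs j'(\SxS)$ for some $j,j'\ge0$.
\end{theorem}

Indeed, a free group has no homology in degrees greater than one. So the universal cover is spin only if the manifold is, and the relevant spin or oriented bordism group is detected by the signature.

The main step is the following construction.

\begin{proposition}\label{prop stabilizer}
For every $\alpha>4\frac12$ there is $k\ge1$ such that
\[
E_\alpha=2k(\SxS)\cs 3k(\Hopf)
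\]
has an $\alpha$-positive metric.
\end{proposition}

\begin{proof}
For a large odd integer $L$, consider the labels
\[
v_1=(1,0),\qquad v_2=(L,L^2+1),\qquad v_3=(L,L^2+L+1),\qquad v_4=(1,1).
\]
The weights of $F(v_1,v_2,v_3)$ are $L^2$, $L^2+L+1$ and $L^2+1$. Those of $F(v_4,v_2,v_3)$ are $L^2$, $L^2+1$ and $L^2-L+1$. By Proposition \ref{prop weighted}(1), both hexagons are $\alpha$-admissible once $L$ is large. Since $L^2$ and $L^2+1$ are coprime, $v_1,v_2,v_3$ generate $\Z^2$.

Glue the two hexagons along their unlabelled edges between $v_2$ and $v_3$, and let $E$ be the double of the resulting four-manifold. Then $E$ has an $\alpha$-positive metric. Its orbit space is a sphere with four holes, whose boundary circles are labelled $v_1,\dots,v_4$. By Lemma \ref{lemma toric}, $E$ is spin and $\pi_1(E)$ is free of rank three. Its signature is zero because it is a double. Its Euler characteristic is zero because $T$ has no fixed point.

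We next find a summand $\SxS$ in $E$. Since $\det(v_1,v_4)=1$, an arc joining the circles labelled $v_1$ and $v_4$ gives a nonseparating three-sphere. Cutting along it and capping off, we get $E=X(F')\cs(\Hopf)$. Here $F'$ is a sphere with three holes. Two of its boundary circles are labelled $v_2$ and $v_3$, and the third consists of two edges labelled $v_1$ and $v_4$. So $F'$ arises by inserting $v_4$ into the sphere with three holes labelled $v_1,v_2,v_3$. Lemma \ref{lemma toric}(2) now gives
\[
E\cong E'\cs(\SxS),
\]
where $E'$ is spin, has signature $0$ and Euler characteristic $-2$, and has free fundamental group of rank three.

The manifold $E''=(\SxS)\cs3(\Hopf)$ has the same invariants. By Theorem \ref{thm Kreck}, there is $k\ge1$ with
\[
E'\cs k(\SxS)\cong E''\cs k(\SxS).
\]
Applying this to one copy of $E'$ at a time, we obtain
\[
kE\cong kE'\cs k(\SxS)\cong kE''\cs k(\SxS)=E_\alpha .
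\]
The connected sum $kE$ has an $\alpha$-positive metric by Lemma \ref{lemma puncture}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Suppose that a finite cover $M'$ of $M$ stably admits an $\alpha$-positive metric. By Proposition \ref{prop obstruction}, $\pi_1(M')$ is a subgroup of a virtually free group. This gives (1). A finite cover of $M'$ induces a finite cover of the stabilized manifold, so we may assume that $\pi_1(M')$ is free. If the universal cover of $M$ is spin, then so are $M'$ and its stabilization. Lichnerowicz's theorem shows that $M'$ has signature zero, and hence so does $M$. This gives (2).

Conversely, assume (1) and (2), and let $M'$ be a finite cover whose fundamental group is free, say of rank $r$. If $\pi_1(M)$ is torsion-free, then it is already free by Stallings' theorem \cite{Sta68}, and we take $M'=M$. By (2) and Theorem \ref{thm Kreck},
\[
M'\cs j(\SxS)\cong p\,\CP^2\cs q\,\CPb\cs j'(\SxS)\cs r(\Hopf)
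\]
for suitable $p,q,j,j'\ge0$, with $p=q=0$ in the spin case. After adding further copies of $\SxS$ and $\Hopf$, the right side becomes a connected sum of copies of $\CP^2$, $\CPb$ and $E_\alpha$. This has an $\alpha$-positive metric by \eqref{eq models}, Proposition \ref{prop stabilizer} and Lemma \ref{lemma puncture}.
\end{proof}

\section{Exotic smooth structures}

It remains to prove Theorem \ref{thm exotic}. We first recall three facts from \cite{KT90,HKT94}.
\begin{itemize}
\item A manifold has a $\Pin$ structure exactly when $w_2=0$. The bordism group $\Omega_4^{\Pin}$ is $\Z_{16}$, and the two structures on $\RP^4$ represent $\pm1$.
\item A closed non-orientable four-manifold with $\pi_1=\Z_2$ and $w_2=0$ has two $\Pin$ structures. They represent opposite classes $\pm k\in\Z_{16}$. We say that such a manifold has \emph{type} $k$.
\item If manifolds of types $k$ and $k'$ satisfy $k\equiv\pm k'\pmod 8$, then they are \emph{stably homeomorphic}. That is, they become homeomorphic after connected sum with suitable numbers of copies of $\SxS$.
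\end{itemize}

For a closed four-manifold with $w_2=0$, let $\zeta(M)$ be the average of
\[
\exp\big(2\pi i\,[M,\mathfrak p]/16\big)
\]
over all $\Pin$ structures $\mathfrak p$. This is a diffeomorphism invariant. The structures on $M\cs M'$ correspond to pairs of structures on the summands, and the bordism classes add. Hence
\begin{equation}\label{eq zeta}
\zeta(M\cs M')=\zeta(M)\,\zeta(M').
\end{equation}
We have $\zeta(\SxS)=\zeta(\Hopf)=1$, and a manifold of type $k$ has $\zeta=\cos(k\pi/8)$.

Let $\tau=(0,\frac12)\in T$. Since labels have odd first coordinate, $\tau$ lies in none of the circles $T_v$. So $\tau$ fixes only the fixed points of $T$, and it acts freely on $\partial X(F)$. Define a closed manifold by
\[
M(F)=X(F)\big/\big(x\sim\tau x\ \text{ for }x\in\partial X(F)\big).
\]
When $\partial X(F)\neq\emptyset$, this is the quotient of the double of $X(F)$ by the free involution that applies $\tau$ and exchanges the two halves. Therefore \emph{$M(F)$ has an $\alpha$-positive metric whenever $F$ is $\alpha$-admissible}.

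The next lemma computes types from the signs that Atiyah and Bott \cite{AB68} attach to the fixed points of an involution of a spin manifold.

\begin{lemma}\label{lemma type}
Let $F$ be a disk whose boundary consists of edges labelled $w_0,\dots,w_l$, in this order, and one unlabelled edge. Define signs by $\epsilon_1=1$ and
\[
\epsilon_{i+1}=
\begin{cases}
\phantom{-}\epsilon_i&\text{if }\det(w_{i-1},w_{i+1})\equiv2\pmod4,\\
-\epsilon_i&\text{if }\det(w_{i-1},w_{i+1})\equiv0\pmod4 .
\end{cases}
\]
Then $M(F)$ has type $\epsilon_1+\cdots+\epsilon_l$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma toric}, $X=X(F)$ is simply connected and spin. In particular the determinants above, being self-intersection numbers up to sign, are even. The manifold $M(F)$ is non-orientable, and van Kampen's theorem gives
\[
\pi_1(M(F))=\pi_1(\partial X/\tau)/\pi_1(\partial X)=\Z_2 .
\]

Let $p_i$ be the fixed point between $w_{i-1}$ and $w_i$. Choose an invariant metric and a lift $\hat\tau$ of $\tau$ to the unique spin structure. At $p_i$ the differential of $\tau$ is $-\id$, so $\hat\tau$ acts there as $\delta_i\,e_1e_2e_3e_4$ with $\delta_i=\pm1$. It follows that $\hat\tau^2=1$.

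Consider the involution $(x,s)\mapsto(\tau x,-s)$ of $X\times[-1,1]$. It lifts to the $\Pin(5)$ bundle as $\hat\tau e_5$, and this lift is an involution because $e_5^2=1$. Remove invariant balls around the points $(p_i,0)$ and take the quotient. The result is a $\Pin$ bordism between $M(F)$ and $l$ copies of $\RP^4$. The structure on the $i$-th copy is defined by the lift $\delta_i\,e_1\cdots e_5$ of the antipodal map. The two values of $\delta_i$ give the two structures on $\RP^4$. Hence $M(F)$ has type $\sum\delta_i$.

It remains to compare $\delta_i$ with $\delta_{i+1}$. The points $p_i$ and $p_{i+1}$ are the poles of the sphere over the edge $w_i$, on which $\tau$ is a rotation by $\pi$. The normal bundle of this sphere has degree $e=\pm\det(w_{i-1},w_{i+1})$. Along the sphere, the positive spinor bundle splits $\hat\tau$-invariantly as $\Lambda\oplus\Lambda^{-1}$, where $\Lambda^2$ is the tensor product of the tangent and normal line bundles. So $\deg\Lambda=1+e/2$. A linear involution of a complex line bundle covering the rotation acts over the two poles by signs whose product is $(-1)^{\deg}$. Thus $\delta_i\delta_{i+1}=(-1)^{1+e/2}$, which is the stated rule.
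\end{proof}

For integers $j\ge0$ and $m$, define a label and an integer by
\[
u(j,m)=(1+2jm,\,j),\qquad h(j,m)=(-1)^mj .
\]

\begin{lemma}\label{lemma split}
Let $v_i=u(j_i,m_i)$, with $j_i\ge1$ and $i=1,2,3$, be pairwise independent labels that generate $\Z^2$. Put $h_i=h(j_i,m_i)$. Up to connected sums with $\SxS$, the manifold $M(F(v_1,v_2,v_3))$ is diffeomorphic to a connected sum of three manifolds of types $h_1-h_2$, $h_2-h_3$ and $h_3-h_1$.
\end{lemma}

\begin{proof}
Let $w=u(0,m)=(1,0)$ and $w'=(1,1)$. We have
\begin{equation}\label{eq det}
\det\big(u(j,m),u(k,n)\big)=k-j+2jk(m-n).
\end{equation}
In particular, $u(j,m)$ and $u(j+1,m)$ have determinant one. By repeated insertions, replace each labelled edge $u(j,m)$ of the hexagon with the string
\[
u(j,m),\dots,u(1,m),\,w,\,w',\,w,\,u(1,m),\dots,u(j,m).
\]
By Lemma \ref{lemma toric}(2), this only adds summands $\SxS$.

Going around the boundary, join the edge $w'$ of each string to the first edge $w$ of the next string. This gives three disjoint arcs. Over them lie three-spheres, which decompose the manifold as a connected sum of four pieces. The central piece has labels $w,w',w,w',w,w'$. It arises from $\Sp^4$ by two insertions, so it is $2(\SxS)$. Each of the other three pieces contains one unlabelled edge, say between $u(j,m)$ and $u(k,n)$. After the insertion of $w'$ is undone, its labels are
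\[
u(j,m),\dots,u(1,m),\,w,\,u(1,n),\dots,u(k,n).
\]

Apply Lemma \ref{lemma type} to this disk. By \eqref{eq det}, the determinant in that lemma is $2(m-n)$ at the edge $w$, and it is $\pm2$ at every other interior edge of the string. So the first $j$ signs equal $1$ and the last $k$ signs equal $-(-1)^{m-n}$. Their sum is $\pm\big(h(j,m)-h(k,n)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm exotic}]
Let $\alpha>4\frac12$. For a large integer $L$, consider the hexagons
\begin{align*}
F_L&=F\big(u(1,0),\,u(2,3L),\,u(3,2L)\big),\\
G_L&=F\big(u(1,L),\,u(1,-L-1),\,u(2,0)\big).
\end{align*}
By \eqref{eq det}, the weights of $F_L$ are $12L+1$, $12L-2$ and $12L-1$, and those of $G_L$ are $4L+3$, $4L+1$ and $4L+2$. Each triple contains two consecutive integers, so in both cases the labels generate $\Z^2$. By Proposition \ref{prop weighted}(1), both hexagons are $\alpha$-admissible for all large $L$.

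Fix a large even $L$, and set
\[
P_1=M(F_{L+1}),\qquad P_2=M(F_L),\qquad P_3=M(G_L).
\]
These manifolds have $\alpha$-positive metrics. Their Euler characteristics vanish, because $T$ acts on them without fixed points. Lemma \ref{lemma split} gives the following data.
\[
\begin{array}{c|c|c}
&(h_1,h_2,h_3)&\text{types of the summands}\\ \hline
P_1&(1,-2,3)&3,\ 5,\ 2\\
P_2&(1,2,3)&1,\ 1,\ 2\\
P_3&(1,-1,2)&2,\ 3,\ 1
\end{array}
\]
Thus, up to summands $\SxS$, the manifold $P_1\cs P_2$ splits into pieces of types $1,1,2,2,3,5$, while $P_3\cs P_3$ splits into pieces of types $1,1,2,2,3,3$. Since $5\equiv-3\pmod8$, the two manifolds are stably homeomorphic. Their Euler characteristics agree, so the same number of copies of $\SxS$ is needed on both sides. Hence, for large $r$, the manifolds
\[
M_1=P_1\cs P_2\cs rE_\alpha\qquad\text{and}\qquad M_2=P_3\cs P_3\cs rE_\alpha
\]
are homeomorphic. Both have $\alpha$-positive metrics by Proposition \ref{prop stabilizer} and Lemma \ref{lemma puncture}. On the other hand, \eqref{eq zeta} and $\cos\frac{5\pi}8=-\cos\frac{3\pi}8$ give
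\[
-\zeta(M_1)=\zeta(M_2)=\Big(\cos\frac\pi8\,\cos\frac{2\pi}8\,\cos\frac{3\pi}8\Big)^2\neq0 .
\]
So $M_1$ and $M_2$ are not diffeomorphic.

Now let $\alpha>5\frac12$. Let $D_k$ be the disk with edges labelled $(1,0),(1,1),\dots,(1,k)$ and one unlabelled edge. The manifold $X(D_1)$ is a ball, and $D_1$ is $\alpha$-admissible by Lemma \ref{lemma puncture} applied to the round $\Sp^4$. The disk $D_{2k}$ is obtained by gluing two copies of $D_k$ to the hexagon
\[
F\big((1,0),(1,2k),(1,k)\big),
\]
where the labels of the second copy are transformed by the automorphism $(x,y)\mapsto(x,y+kx)$ of $T$. This hexagon has weights $k,k,2k$. By Proposition \ref{prop weighted}(2) and induction, $D_k$ is $\alpha$-admissible whenever $k$ is a power of two.

By Lemma \ref{lemma type}, $M(D_k)$ has fundamental group $\Z_2$ and type $k$. So $M(D_8)$ and $M(D_{16})$ become homeomorphic after connected sum with suitable numbers of copies of $\SxS$. The resulting manifolds have $\alpha$-positive metrics by Theorem \ref{thm simply} and Lemma \ref{lemma puncture}. Their invariants $\zeta$ are $-1$ and $1$, so they are not diffeomorphic.
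\end{proof}

\begin{remark}
For $\alpha>4\frac12$ we used only that $\Ca$ is an open, convex, $O(4)$-invariant cone containing the curvature tensors of $\R\times\Sp^3$ and $\CP^2$. The existence part of Theorem \ref{thm main} and the first assertion of Theorem \ref{thm exotic} therefore hold for every such cone. For any $\epsilon>0$, one example is the condition $K^\perp_{\max}<(\frac16+\epsilon)S$ on the biorthogonal curvature. In contrast, the closed oriented four-manifolds with $K^\perp_{\max}\le\frac16S$ form a short list, as shown by Cao and Li \cite{CL26}.
\end{remark}

\end{document}
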